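\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title{A short proof of the existence of Lyapunov 1-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farber, Kappeler, Latschev and Zehnder found a criterion for a \v Cech cohomology class of a compact, locally path connected metric space to contain a Lyapunov one-form for a given flow. We prove their theorem in full by elementary compactness arguments and one time average. The proof needs no combinatorial estimate, no covering space and no invariant measures. A short proof of the theorem of Conley on which it builds is included.
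\end{abstract}

\section{Introduction}

Let $\Phi(x,t)=x\cdot t$ be a continuous flow on a compact metric space $(X,d)$, and let $R$ be its chain recurrent set. Away from $R$, the flow descends along a function:

\begin{theorem}[Conley \cite{C,C1}]\label{conley}
Some continuous function $L:X\to\R$ is constant on each connected component of $R$ and has $L(x\cdot t)<L(x)$ whenever $x\notin R$ and $t>0$.
\end{theorem}

If the function is replaced by a continuous closed one-form (see \S\ref{forms}), strict descent becomes possible on part of $R$ as well. The following notion goes back to Farber \cite{Fa1,Fa2}. We use it in the form given by Farber, Kappeler, Latschev and Zehnder \cite{FKLZ}.

\begin{definition}
Let $Y\subset X$ be closed and invariant. A Lyapunov one-form for $(\Phi,Y)$ is a continuous closed one-form $\omega$ on $X$ such that
\begin{itemize}
\item[{\rm (L1)}] its integral along the orbit from $x$ to $x\cdot t$ is negative whenever $x\notin Y$ and $t>0$;
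\item[{\rm (L2)}] on an open neighborhood of $Y$ it equals $df$, where $f$ is continuous and takes a single value on each connected component of $Y$.
\end{itemize}
\end{definition}

A class $\xi\in\check H^1(X;\R)$ singles out a closed invariant set $R_\xi\subset R$, made of the points which return to themselves along chains on which $\xi$ vanishes. A pair $(x,t)$ with $t\ge T$ and $d(x,x\cdot t)<\delta$ is called a \emph{$(\delta,T)$-cycle}. For small $\delta$, its orbit segment can be closed up by a short path, which gives an \emph{associated} homology class $z\in H_1(X;\Z)$. Precise definitions are in \S\ref{chains}. Our purpose is to give a simple proof of the main result of \cite{FKLZ}.

\begin{theorem}[{\cite[Theorem 2]{FKLZ}}]\label{main}
Suppose that the compact metric space $X$ is locally path connected. Let $\xi\in\check H^1(X;\R)$ and put $C_\xi=R-R_\xi$. Then $C_\xi$ is closed and $\xi$ contains a Lyapunov one-form for $(\Phi,R_\xi)$ if and only if both of the following hold:
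\begin{itemize}
\item[{\rm (A)}] $\xi|_{R_\xi}=0$;
\item[{\rm (B)}] for some $\delta>0$ and $T>1$, the inequality $\langle\xi,z\rangle\le-1$ holds for all classes $z$ associated with $(\delta,T)$-cycles $(x,t)$ with $x\in C_\xi$.
\end{itemize}
\end{theorem}

The proof in \cite{FKLZ} codes orbits by words in a finite alphabet. Splitting and counting these words gives a uniform linear bound for integrals along orbits in $C_\xi$, and from that bound $C_\xi$ is seen to be closed (Lemmas 5--7 there). A weak Lyapunov form on $C_\xi$ is then built from a supremum, extended to $X$, and mollified on an Abelian cover (Lemmas 8 and 9). Finally Conley's function is mollified too, and a multiple of its differential is added.

The version for smooth flows \cite{FKLZ2} quotes the linear bound and the closedness of $C_\xi$ from \cite{FKLZ}, and continues with invariant measures and the Hahn--Banach theorem. Valencia \cite{V} adapts these arguments to orbifolds. Latschev \cite{La} reproves the measure-theoretic criterion of \cite{FKLZ2} by means of currents, with the closedness of $C_\xi$ as a hypothesis. Marty \cite{M} constructs equivariant Lyapunov functions on covers of compact manifolds from a different hypothesis, which concerns pseudo-orbits.

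Our proof rests on two observations. First, the inequality supplied by (B) passes to the closure of $C_\xi$. It can therefore be used on one orbit at a time: this shows at once that $C_\xi$ is closed, and uniformity then follows from compactness. The combinatorial part of \cite{FKLZ} is not needed. Second, it suffices to make the integrals negative over orbit segments of \emph{one} duration $\tau$. This is achieved by adding $\lambda\,dL$ to any representative of $\xi$ that vanishes near $R_\xi$. A single average over $[0,\tau]$ then gives the Lyapunov form, and replaces the supremum, its extension, the cover and both mollifications.

The individual tools are not new. Making the form vanish near $R_\xi$ and adding a large multiple of $dL$ are ideas of \cite{FKLZ}. Lemma \ref{uniform} is a standard compactness argument. Averaging along the flow comes from the theory of cross sections of Schwartzman \cite{Sc} and Fried \cite{Fr}, and Patr\~ao \cite{P} uses it for Lyapunov functions.

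Sections \ref{forms} and \ref{chains} set up the definitions, and the proof of Theorem \ref{main} is \S\ref{proof}. Like \cite{FKLZ}, it uses Theorem \ref{conley}. To leave no dynamical input unproved, we establish that theorem in \S\ref{proofconley}.

\section{Closed one-forms on metric spaces}\label{forms}

We follow the terminology of \cite{Fa1,Fa2,FKLZ}. A \emph{continuous closed one-form}, or simply a \emph{form}, is given by continuous real functions on the members of an open cover, whose differences are locally constant on overlaps. Two such families give the same form if their union is again such a family. A single continuous function $f$ gives the form $df$. To integrate a form along a path, one cuts the path into pieces lying in members of the cover and adds the increments of the local functions. The result is invariant under homotopies fixing the endpoints.

We need two standard facts about \v Cech cohomology.
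\begin{itemize}
\item[(F1)] A form $\omega$ on a metric space $X$ has a class $[\omega]\in\check H^1(X;\R)$, compatible with restriction to subspaces. Every class arises in this way, and $[\omega]=0$ exactly when $\omega=df$ for some continuous $f$. This is the cohomology sequence of $0\to\R\to\mathcal C\to\mathcal C/\R\to0$, where $\mathcal C$ is the fine sheaf of continuous functions; see \cite[Chapter 6]{Sp}.
\item[(F2)] If $X$ is compact and a class vanishes on a closed subset $Y$, then it vanishes on a closed neighborhood of $Y$. This is the continuity of \v Cech cohomology \cite[Chapter X, Theorem 3.1]{ES}.
\end{itemize}
The \emph{period} of $\xi=[\omega]$ on a loop $\gamma$ is $\langle\xi,[\gamma]\rangle=\int_\gamma\omega$.

We denote the integral of $\omega$ along the orbit from $x$ to $x\cdot t$ by $c_\omega(x,t)$. It is continuous in $(x,t)$, because a subdivision which works for one path also works for nearby paths. It is linear in $\omega$, and
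\begin{equation}\label{cocycle}
c_\omega(x,s+t)=c_\omega(x,s)+c_\omega(x\cdot s,t),\qquad c_{df}(x,t)=f(x\cdot t)-f(x).
\end{equation}

\section{The sets $R$ and $R_\xi$}\label{chains}

A \emph{$(\delta,T)$-chain} from $x_0$ to $x_N$, where $N\ge1$, consists of points $x_0,\dots,x_N$ and times $t_1,\dots,t_N\ge T$ with $d(x_{i-1}\cdot t_i,x_i)<\delta$ for each $i$. It is \emph{closed at $x$} if $x_0=x_N=x$. A $(\delta,T)$-cycle is thus a closed chain with $N=1$. A point lies in $R$ if there is a closed $(\delta,T)$-chain at that point for all $\delta>0$ and $T>1$. It is classical that $R$ is closed and invariant \cite{C}.

In this section and the next, $X$ is compact and locally path connected. By the Lebesgue number lemma, for each $\eta>0$ all sufficiently close pairs of points are joined by paths of diameter less than $\eta$.

Fix $\xi$, and fix $\eps>0$ such that $\xi$ vanishes on all balls of radius $2\eps$. Call a path \emph{short} if it lies in a ball of radius $\eps$. From now on, $\delta$ is always so small that points at distance less than $\delta$ are joined by a short path. Filling the jumps of a closed $(\delta,T)$-chain with short paths produces a loop, whose homology class $z$ is said to be \emph{associated} with the chain. Two short paths with the same ends lie in one ball of radius $2\eps$, so $\langle\xi,z\rangle$ depends only on the chain.

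\begin{definition}
A point $x$ lies in $R_\xi$ if, for all small $\delta>0$ and all $T>1$, there is a closed $(\delta,T)$-chain at $x$ with $\langle\xi,z\rangle=0$.
\end{definition}

Clearly $R_\xi\subset R$. The statement of Theorem \ref{main} presupposes that $R_\xi$ is closed and invariant, and we check this for completeness. By an $(\eta,T)$-loop we mean a loop of period zero which alternates between orbit segments of duration at least $T$ and paths of diameter less than $\eta$, beginning with an orbit segment. Then $x\in R_\xi$ exactly when there are $(\eta,T)$-loops based at $x$ for all $\eta>0$ and $T>1$. Invariance follows, since the time-$s$ map of the flow is uniformly continuous and homotopic to the identity. If $x$ is in the closure of $R_\xi$, choose a path $\sigma$ from $x$ to some $y\in R_\xi$ such that $\sigma$ and $\sigma\cdot T$ have diameter less than $\eta/2$. In an $(\eta/2,2T)$-loop based at $y$, replace the initial piece $y\cdot[0,T]$ by the homotopic path made of $\sigma^{-1}$, $x\cdot[0,T]$ and $\sigma\cdot T$. Read from $x$, the result is an $(\eta,T)$-loop, so $x\in R_\xi$.

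The next lemma translates (B) into a statement about $c_\omega$.

\begin{lemma}\label{short}
Let $[\omega]=\xi$. If $\delta$ is small enough, then
$$|\langle\xi,z\rangle-c_\omega(x,t)|\le 1/2$$
for every $(\delta,T)$-cycle $(x,t)$ and every class $z$ associated with it.
\end{lemma}

\begin{proof}
The difference is the integral of $\omega$ over a short path whose ends are at distance less than $\delta$. Cover $X$ by finitely many balls of radius $\eps/2$, and let $K_i$ be the concentric closed balls of radius $3\eps/2$. Each short path lies in some $K_i$. By (F1), $\omega|_{K_i}=df_i$, and the finitely many functions $f_i$ are uniformly continuous.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Necessary conditions}

Both directions of the theorem use the following lemma.

\begin{lemma}\label{uniform}
Let $C\subset X$ be closed and invariant, and let $\omega$ be a form. Suppose that for each $x\in C$ there is an $s>0$ with $c_\omega(x,s)<0$. Then $c_\omega(x,t)\to-\infty$ as $t\to+\infty$, uniformly in $x\in C$.
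\end{lemma}

\begin{proof}
The open sets
$$O_n=\{x:\ c_\omega(x,s)<-1/n\ \text{ for some } s\in[1/n,n]\},\qquad n=1,2,\dots,$$
increase and cover $C$, so $C\subset O_n$ for one $n$. From an orbit segment in $C$ of duration $t$, we can therefore cut off successive initial pieces, each with duration in $[1/n,n]$ and integral less than $-1/n$, until the remainder has duration at most $n$. This takes at least $t/n-1$ cuts. Hence
$$c_\omega(x,t)\le -\frac1n\Big(\frac tn-1\Big)+\max_{X\times[0,n]}c_\omega. \qedhere$$
\end{proof}

Suppose that $C_\xi$ is closed and that $\omega$ is a Lyapunov one-form for $(\Phi,R_\xi)$ in the class $\xi$. Then (L2) gives (A). By (L1) and Lemma \ref{uniform}, there is a $T>1$ with $c_\omega(x,t)\le-3/2$ for all $x\in C_\xi$ and $t\ge T$. Lemma \ref{short} now gives (B).

\subsection{First step: the set $C_\xi$ is closed}\label{first}

For the converse, assume (A) and (B). By (F1) and (F2), any representative of $\xi$ equals $df$ on a closed neighborhood of $R_\xi$. Extend $f$ to $X$ by Tietze's theorem and subtract $df$. We obtain a representative $\omega$ which vanishes on an open set $U\supset R_\xi$. Write $c=c_\omega$.

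Condition (B) remains true when $\delta$ is decreased. By Lemma \ref{short}, we may thus assume that
\begin{equation}\label{return}
t\ge T\ \text{ and }\ d(x,x\cdot t)<\delta\quad\Longrightarrow\quad c(x,t)\le-1/2
\end{equation}
for all $x\in C_\xi$. For fixed $t$, the hypothesis of \eqref{return} is an open condition on $x$, and the conclusion is a closed one. So \eqref{return} holds for all $x$ in the closure $\overline{C_\xi}$, which is an invariant subset of $R$.

Let $x\in\overline{C_\xi}$. The sequence $x\cdot(jT)$, $j=1,2,\dots$, has an accumulation point. So there are positive multiples $t_0<t_1<\cdots$ of $T$ for which the points $x\cdot t_i$ are pairwise at distance less than $\delta$. Applying \eqref{return} to the pairs $(x\cdot t_i,\,t_{i+1}-t_i)$ gives
\begin{equation}\label{down}
c(x,t_n)\le c(x,t_0)-n/2\ \longrightarrow\ -\infty.
\end{equation}
Since $c$ vanishes on $R_\xi\times\R$, it follows that $x\notin R_\xi$, that is, $x\in C_\xi$. Thus $C_\xi$ is closed. By \eqref{down} and Lemma \ref{uniform}, we can fix $\tau>0$ such that $c(x,\tau)<0$ for all $x\in C_\xi$.

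\subsection{Second step: adding Conley's function}

The continuous function $c(\cdot,\tau)$ is negative near $C_\xi$. It vanishes on the open set $\{x: x\cdot[0,\tau]\subset U\}$, which contains $R_\xi$. Hence $c(\cdot,\tau)\le0$ on an open set $W\supset R$. Take $L$ from Theorem \ref{conley}, and put $\omega_1=\omega+\lambda\,dL$ with $\lambda>0$. Then
\begin{equation}\label{sum}
c_{\omega_1}(x,\tau)=c(x,\tau)+\lambda\,\big(L(x\cdot\tau)-L(x)\big).
\end{equation}
The last term is zero on $R$ and negative off $R$. As $X-W$ is compact and misses $R$, we can fix $\lambda$ so large that \eqref{sum} is negative on $X-W$. On $W$ both terms are nonpositive; the first is negative on $C_\xi$, and the second is negative on $W-R$. Therefore
\begin{equation}\label{negative}
c_{\omega_1}(x,\tau)<0\qquad\text{for all } x\notin R_\xi.
\end{equation}

\subsection{Third step: averaging}

Define a continuous function $g$ and a form $\Omega$ in the class $\xi$ by
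$$g(x)=\frac1\tau\int_0^\tau c_{\omega_1}(x,s)\,ds,\qquad \Omega=\omega_1+dg.$$
By \eqref{cocycle},
\begin{equation}\label{average}
\begin{aligned}
c_\Omega(x,t)&=c_{\omega_1}(x,t)+g(x\cdot t)-g(x)\\
&=\frac1\tau\int_t^{t+\tau}c_{\omega_1}(x,s)\,ds-\frac1\tau\int_0^{\tau}c_{\omega_1}(x,s)\,ds\\
&=\frac1\tau\int_0^t\big[c_{\omega_1}(x,s+\tau)-c_{\omega_1}(x,s)\big]\,ds
=\frac1\tau\int_0^t c_{\omega_1}(x\cdot s,\tau)\,ds.
\end{aligned}
\end{equation}
Since $X-R_\xi$ is invariant, \eqref{negative} and \eqref{average} give (L1).

On $U$ we have $\Omega=d(\lambda L+g)$. The function $L$ is constant on each connected component of $R_\xi$, since $R_\xi\subset R$. In particular $c_{\omega_1}$ vanishes on $R_\xi\times\R$, and so $g=0$ on $R_\xi$. This gives (L2) and proves Theorem \ref{main}. \qed

\medskip

Formula \eqref{average} also shows that $\Omega$ has the derivative $c_{\omega_1}(\cdot,\tau)/\tau$ along the flow, which is continuous on $X$ and negative off $R_\xi$. So the refinement in \cite[Corollary 4]{FKLZ} comes with no extra work. Moreover, (B) can be replaced by a condition on single orbits, and $R_\xi$ by a more general set:

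\begin{corollary}
Let $Y\subset R$ be closed and invariant, put $C=R-Y$, and let $\omega$ represent a class $\xi$ with $\xi|_Y=0$. The following are equivalent:
\begin{itemize}
\item[{\rm (i)}] condition {\rm (B)} holds with $C$ in place of $C_\xi$;
\item[{\rm (ii)}] $\inf_{t\ge0}c_\omega(x,t)=-\infty$ for every $x\in\overline C$;
\item[{\rm (iii)}] $C$ is closed, and $\xi$ contains a Lyapunov one-form for $(\Phi,Y)$.
\end{itemize}
\end{corollary}

\begin{proof}
Changing the representative changes $c_\omega$ by a bounded function, so (ii) depends only on $\xi$. The argument above used only that $R_\xi$ is a closed invariant subset of $R$. Its necessity part shows that (iii) implies (i). The part of \S\ref{first} ending with \eqref{down} shows that (i) implies (ii), and the rest shows that (ii) implies (iii).
\end{proof}

\section{Proof of Theorem \ref{conley}}\label{proofconley}

Here $X$ is any compact metric space. The argument follows Conley's idea of using the set of points reachable by chains and summing countably many functions (see \cite{C} and \cite{F}), combined with the same average as above.

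Let $p\notin R$, and choose $\delta$ and $T$ such that there is no closed $(\delta,T)$-chain at $p$. Let $P$ consist of $p$ and the endpoints of all $(\delta,T)$-chains starting at $p$. Put
$$A=P\cdot[T,\infty),\qquad h(x)=\min\{1,\ d(x,A)/\delta\}.$$
Then $h(x)<1$ exactly when some $(\delta,T)$-chain leads from $p$ to $x$, and in that case $h(x\cdot T)=0$. Hence $h(x\cdot T)\le h(x)$ for all $x$. Since $h(p)=1$ and $h(p\cdot T)=0$, the open set $W_p=\{x: h(x\cdot T)<h(x)\}$ contains $p$.

Suppose that $x\in R$ and $h(x)<1$. For any $\delta'<\delta$, all points of a closed $(\delta',T)$-chain at $x$ lie in $P$, and the last jump of this chain shows that $d(x,A)<\delta'$. So $h(x)=0$. Thus $h$ takes only the values $0$ and $1$ on $R$, and it is constant on each connected component of $R$.

The continuous function $L_p(x)=\frac1T\int_0^Th(x\cdot s)\,ds$ takes values in $[0,1]$ and agrees with $h$ on $R$. For $t>0$ we have
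$$L_p(x\cdot t)-L_p(x)=\frac1T\int_0^t\big[h(x\cdot(s+T))-h(x\cdot s)\big]\,ds\le0,$$
with strict inequality if $x\in W_p$. Since $X$ has a countable base, countably many sets $W_{p_n}$ cover $X-R$. The function $L=\sum_n2^{-n}L_{p_n}$ has the required properties. \qed

\begin{thebibliography}{99}

\bibitem{C} C. Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conference Series in Mathematics 38, Amer. Math. Soc., 1978.

\bibitem{C1} C. Conley, \emph{The gradient structure of a flow: I}, Ergodic Theory Dynam. Systems \textbf{8} (1988), 11--26.

\bibitem{ES} S. Eilenberg, N. Steenrod, \emph{Foundations of algebraic topology}, Princeton University Press, 1952.

\bibitem{Fa1} M. Farber, \emph{Zeros of closed 1-forms, homoclinic orbits and Lusternik--Schnirelman theory}, Topol. Methods Nonlinear Anal. \textbf{19} (2002), 123--152.

\bibitem{Fa2} M. Farber, \emph{Lusternik--Schnirelman theory and dynamics}, Contemp. Math. \textbf{316} (2002).

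\bibitem{FKLZ} M. Farber, T. Kappeler, J. Latschev, E. Zehnder, \emph{Lyapunov 1-forms for flows}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 1451--1475. Statement numbers refer to arXiv:math/0210473.

\bibitem{FKLZ2} M. Farber, T. Kappeler, J. Latschev, E. Zehnder, \emph{Smooth Lyapunov 1-forms}, arXiv:math/0304137.

\bibitem{F} J. Franks, \emph{Notes on chain recurrence and Lyapunov functions}, arXiv:1704.07264.

\bibitem{Fr} D. Fried, \emph{The geometry of cross sections to flows}, Topology \textbf{21} (1982), 353--371.

\bibitem{La} J. Latschev, \emph{Relative structure cycles and the existence of smooth Lyapunov 1-forms for flows}, arXiv:math/0402081.

\bibitem{M} T. Marty, \emph{Partial section I: $\alpha$-recurrence and equivariant Lyapunov maps}, arXiv:2512.04994.

\bibitem{P} M. Patr\~ao, \emph{Existence of complete Lyapunov functions for semiflows on separable metric spaces}, arXiv:1107.5981.

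\bibitem{Sc} S. Schwartzman, \emph{Asymptotic cycles}, Ann. of Math. \textbf{66} (1957), 270--284.

\bibitem{Sp} E. Spanier, \emph{Algebraic topology}, McGraw-Hill, 1966.

\bibitem{V} F. Valencia, \emph{Lyapunov 1-forms on orbifolds}, arXiv:2512.01879.

\end{thebibliography}

\end{document}
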